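\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Universal deformations by Newton's lemma]{Universal Deformations of a Curve and a Differential by Newton's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carberry and Schmidt that a locally planar pair, made up of a compact complex curve and a meromorphic 1-form, has an explicit universal local deformation. The classifying map comes from the Weierstra{\ss} Finiteness Theorem and the implicit function theorem in finitely many variables. The argument works directly over an arbitrary base, reduced or not.
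\end{abstract}
\maketitle

We reprove the main theorem of Carberry and Schmidt \cite[Theorem~5.1]{CS22}. It concerns a compact reduced curve $X$ with a meromorphic differential $dx$ without residues, and those deformations of $(X,dx)$ along which the periods stay constant. Such data occur as spectral curves of integrable systems. The pair is assumed to be locally planar: at each singularity of $X$ and each zero of $dx$, the curve has a plane equation $f(x,y)=0$ in which $x$ is a primitive of $dx$. Let $g=(g_1,\ldots,g_r)$ be a basis of $\C\{x,y\}/\langle f,f_y\rangle$, where $f_y=\partial f/\partial y$, and deform this equation to
\[
G(x,y,t)=f(x,y)+t\cdot g(x,y)=0,\qquad t\in\C^r.
\]
The theorem says that doing this at all these points, and leaving the rest of the curve unchanged, gives a universal local deformation.

The proof in \cite{CS22} first shows that the infinitesimal deformations of the fibres form a vector bundle, using Rosenlicht differentials and the Semi-Continuity Theorem. Together with a residue pairing, this gives a decomposition of a Banach space of holomorphic functions which depends holomorphically on parameters. The given deformation is then extended to a smooth base, and the classifying map is found by integrating a differential equation in a Banach space.

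We replace all of these steps by a calculation in the local ring of the given deformation, where the equation $G(x,v,t)=0$ has to be solved for $v$ and $t$. We put $w=y+a\cdot g$ with $r$ auxiliary unknowns $a$, and at first ask only that $G(x,w,t)$ be divisible by $G_y(x,w,t)^2$. This leads to $2r$ equations in the $2r$ unknowns $(t,a)$, with the identity as Jacobian matrix, so the implicit function theorem solves them. Newton's lemma then corrects $w$ to an exact root $v$. Uniqueness follows by comparing two solutions modulo the powers of the maximal ideal of the base.

The ingredients have a long history. Solving an equation modulo the square of a Jacobian and then correcting the solution is the scheme of Artin's proof of his approximation theorem \cite{Art68}; see \cite{Ron15} for an exposition and \cite{Dri18} for a related use. The correction, which we call Newton's lemma, is the simplest case of Tougeron's implicit function theorem \cite{Tou72}. The uniqueness argument is the usual one for objects without infinitesimal automorphisms (compare \cite{Sch68}). The family itself and the reduction to finitely many germs are due to \cite{CS22}. What we add is the observation that in this problem Artin's scheme needs no induction and no formal solution, but reduces to one non-degenerate finite system.

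In singularity theory the local problem is known as that of deforming a function on a curve, or a projection onto a line \cite{Gor81,dG05}. It is close to the versality theorem for complete intersections \cite{KS72}. The standard proofs of such theorems integrate vector fields \cite{Mar82,Dam84}, work in Banach spaces \cite{Pou74,Hau85}, or appeal to Grauert's Approximation Theorem \cite{dJP00,GLS07}. We need none of these methods, and we quote no versality or approximation theorem and no result of \cite{CS22}.

Section~\ref{sec:pairs} recalls the definitions and lists the textbook facts which we use. Section~\ref{sec:patching} passes from germs to the compact curve and constructs the family. The local equation is solved in Section~\ref{sec:lifting}, which is the core of the proof. Section~\ref{sec:universal} deduces the main result, Theorem~\ref{main}.

\section{Pairs $(X,dx)$ and their deformations}\label{sec:pairs}

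In this section we fix the setting, which is that of \cite{CS22}. Complex spaces are Hausdorff and may be non-reduced. The germ of a space or map at a point is indicated by a subscript.

\begin{definition}\label{def:pair}
A \emph{pair} $(X,dx)$ is a compact reduced complex curve $X$ with a meromorphic 1-form $dx$ of the following kind. At each pole $p$ we have $dx=d(u_p^{-M_p})$ for a local coordinate $u_p$ centred at $p$ and an integer $M_p>0$. At every other point $q$ we have $dx=d(x_q)$ for a germ $x_q\in\Oh_{X,q}$ vanishing at $q$. The singularities of $X$ and the smooth zeros of $dx$ form a finite set $\{q_1,\ldots,q_L\}$.

The pair is \emph{locally planar} if for each $x_l=x_{q_l}$ there is a \emph{complementary function} $y_l\in\Oh_{X,q_l}$, vanishing at $q_l$, such that $(x_l,y_l)$ identifies $\Oh_{X,q_l}$ with $\C\{x,y\}/\langle f_l\rangle$ for some $f_l\in\C\{x,y\}$.
\end{definition}

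\begin{definition}\label{def:deformation}
An \emph{$x$-deformation} $(X,dx)\hookrightarrow(Y,dx_Y)\twoheadrightarrow\Sm$ is a proper flat holomorphic map $\pi:Y\to\Sm$, whose fibre over $0\in\Sm$ is identified with $X$, together with a meromorphic 1-form $dx_Y$ having the following local primitives.
\begin{itemize}
\item[{\bf(a)}] Each $u_p$ extends to $u_{Y,p}\in\Oh_{Y,p}$ such that $u_{Y,p}^{-M_p}$ is a primitive of $dx_Y$ and $(u_{Y,p},\pi):Y_p\to(\C\times\Sm)_{(0,0)}$ is an isomorphism.
\item[{\bf(b)}] At each $q\in Y$ outside the polar sets $\{u_{Y,p}=0\}$, the form $dx_Y$ has a primitive $x_{Y,q}\in\Oh_{Y,q}$ which vanishes at $q$, and which extends $x_q$ if $q\in X$.
\end{itemize}
A \emph{morphism} to another $x$-deformation $\tilde\pi:\tilde Y\to\tilde\Sm$ consists of holomorphic maps $\phi:\Sm\to\tilde\Sm$ and $\psi:Y\to\tilde Y$ with $\tilde\pi\circ\psi=\phi\circ\pi$, such that $\psi$ is the identity on $X$ and pulls back $u_{\tilde Y,p}$ to $u_{Y,p}$ and $x_{\tilde Y,\psi(q)}$ to $x_{Y,q}$. \emph{Local} $x$-deformations $Y\to\Sm_0$ and their morphisms are taken up to shrinking the base around $0$.
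\end{definition}

As in \cite[Remark~1.4]{CS22}, it is understood that where the primitives in (a) and (b) overlap, they differ locally by constants.\footnote{This is automatic for reduced $Y$, and in general it is what keeps the periods fixed. It cannot be omitted. A non-reduced base may carry a function $h\neq0$ with $h(0)=0$ and $dh=0$, for instance an isolated singularity which is not quasi-homogeneous, viewed in its own Milnor algebra \cite{Sai71}. The tori $\C/(\mathbb Z+(i+h)\mathbb Z)$ would then be a non-trivial deformation of a pair with $L=0$.}
The pullback $\phi^*\tilde Y=\tilde Y\times_{\tilde\Sm}\Sm$, with the pulled back primitives, is an $x$-deformation over $\Sm$. Isomorphisms of deformations over the same base are meant to cover the identity.

An \emph{analytic algebra} $R$ is a non-zero quotient of a ring $\C\{s_1,\ldots,s_k\}$. We write $\m_R$ for its maximal ideal, and recall that $\bigcap_n\m_R^n=0$ by Krull's Intersection Theorem. We shall use three standard facts (see \cite[Chapter~I]{GLS07}). In them $R\to B$ is a morphism of analytic algebras and $\m=\m_R$.

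\begin{itemize}
\item[{\bf(W)}] \emph{Weierstra{\ss} Finiteness Theorem.} Finitely many elements of $B$ which span $B/\m B$ over $\C$ generate $B$ as an $R$-module.
\item[{\bf(I)}] \emph{Implicit function theorem.} Suppose that $\Phi_1,\ldots,\Phi_n\in R\{z_1,\ldots,z_n\}$ satisfy $\Phi_i\equiv z_i$ modulo $\m R\{z\}+\langle z\rangle^2$. Then $\Phi(z)=0$ has a solution with all $z_i\in\m$.
\item[{\bf(F)}] \emph{Flatness.} Let $B$ be flat over $R$. Then multiplication induces isomorphisms $(\m^n/\m^{n+1})\otimes_\C(B/\m B)\simeq\m^nB/\m^{n+1}B$. Moreover, a morphism $B'\to B$ of analytic $R$-algebras is bijective if it is bijective modulo $\m$.
\end{itemize}
Here (I) is the classical theorem, applied to a lift of $\Phi$ to $\C\{s,z\}$. In the last part of (F) the morphism is onto by (W). Its kernel $N$ satisfies $N=\m N$ by flatness, and so vanishes by Nakayama's Lemma.

\section{Patching germs}\label{sec:patching}

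In this section we reduce the problem to the points $q_1,\ldots,q_L$ and construct the family. Both ideas come from \cite[Section~2]{CS22}; we prove what we need of them.

Let $Y\to\Sm_0$ and $\tilde Y\to\tilde\Sm_0$ be local $x$-deformations and let $\phi:\Sm_0\to\tilde\Sm_0$ be holomorphic. A \emph{lift of $\phi$ at $q\in X$} is a map germ $Y_q\to\tilde Y_q$ which covers $\phi$, is the identity on $X_q$ and pulls back $x_{\tilde Y,q}$ to $x_{Y,q}$. At a pole, read $u$ for $x$, here and in the next proof.

\begin{lemma}\label{patch}
Any lifts of $\phi$ at $q_1,\ldots,q_L$ are the germs of exactly one morphism $(\phi,\psi)$ of local $x$-deformations. Every morphism $(\phi,\psi)$ induces an isomorphism $Y\simeq\phi^*\tilde Y$ over $\Sm_0$.
\end{lemma}

\begin{proof}
At $q\in X\setminus\{q_1,\ldots,q_L\}$ the map $(x_{Y,q},\pi):Y_q\to(\C\times\Sm)_{(0,0)}$ is an isomorphism by (F), and likewise for $\tilde Y$. So there is exactly one lift at $q$, given in these coordinates by $\id_\C\times\phi$. We thus have a lift $\psi_q$ at every $q\in X$. Since primitives differ by constants, a small representative of $\psi_q$ respects the primitives throughout its domain. Its germs at the other points $q'\in X$ of this domain are therefore lifts, and so equal $\psi_{q'}$.

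Choose finitely many such representatives $\psi_i:W_i\to\tilde Y$ and open sets $W_i'\Subset W_i$ which cover $X$. The points of $\overline{W_i'}\cap\overline{W_j'}$ where $\psi_i$ and $\psi_j$ have different germs form a compact set disjoint from $X$. After these sets are removed from $\bigcup W_i'$, the $\psi_i$ glue to a map $\psi$ on a neighbourhood of $X$. Any map with the same germs along $X$ agrees with $\psi$ near $X$. As $\pi$ is proper, every neighbourhood of $X$ contains the preimage of a neighbourhood of $0$. This proves the first statement.

By (F) the germs at $q_1,\ldots,q_L$ of the induced morphism $Y\to\phi^*\tilde Y$ are invertible. By the first statement their inverses extend to a morphism $\phi^*\tilde Y\to Y$, and by its uniqueness part both composites are the identity.
\end{proof}

From now on $(X,dx)$ is locally planar. The function $x$ is a local coordinate on the curve $f_l=0$ exactly where $\partial f_l/\partial y\ne0$. Hence the origin is an isolated common zero of $f_l$ and $\partial f_l/\partial y$, and
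\begin{equation}\label{eq:quotient}
\C\{x,y\}\big/\langle f_l,\partial f_l/\partial y\rangle
\end{equation}
has finite dimension $r_l\geq1$. Let $g_l\in\C\{x,y\}^{r_l}$ represent any basis of \eqref{eq:quotient}, and put
\[
G_l(x,y,t_l)=f_l(x,y)+t_l\cdot g_l(x,y),\qquad t_l\in\C^{r_l}.
\]
We let $t=(t_1,\ldots,t_L)$ range over a ball $\Tm$ around $0\in\C^{r_1+\cdots+r_L}$.

\begin{lemma}\label{family}
For small $\Tm$ there is an $x$-deformation
\begin{equation}\label{eq:family}
(X,dx)\hookrightarrow(Z,dx_Z)\twoheadrightarrow\Tm
\end{equation}
whose germ at each $q_l$ is the germ at $0$ of $\{G_l=0\}\subset\C^2\times\Tm$, with $x_{Z,q_l}=x$ and with $X_{q_l}$ embedded by $(x_l,y_l,0)$.
\end{lemma}

\begin{proof}
No $f_l$ vanishes identically on the $y$-axis, since otherwise $\partial f_l/\partial y$ would too. Choosing first $\epsilon$ and then $\delta$ small, we therefore obtain discs $\Delta=\{|x|<3\delta\}$ and $\Delta'=\{|y|<\epsilon\}$ with the following properties. All $f_l$ and $g_l$ converge near $\overline{\Delta\times\Delta'}$. The maps $(x_l,y_l)$ identify disjoint neighbourhoods $U_l\subset X$ of the $q_l$ with the curves $\{f_l=0\}\subset\Delta\times\Delta'$. Finally, for $t=0$ the zeros of $G_l$ in $\overline{\Delta\times\Delta'}$ satisfy $|y|<\epsilon$, and those with $|x|\geq\delta$ satisfy $\partial G_l/\partial y\ne0$. By compactness this last property persists for all $t$ in a small ball $\Tm$.

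Hence $V_l=\{G_l=0\}\subset\Delta\times\Delta'\times\Tm$ is proper over $\Delta\times\Tm$, and is an unbranched covering over $\{|x|>\delta\}$. By Weierstra{\ss} division its local rings are free over those of $\Delta\times\Tm$, so it is flat over $\Tm$. Since $\Tm$ is contractible, there is a unique isomorphism of coverings
\[
(U_l\cap\{|x_l|>\delta\})\times\Tm\simeq V_l\cap\{|x|>\delta\}
\]
which is the identity for $t=0$. It is biholomorphic and preserves $x$ and $t$. Let $X'=X\setminus\bigcup_l\{q\in U_l:|x_l(q)|\leq\delta\}$, and form $Z$ by gluing the $V_l$ to $X'\times\Tm$ along these isomorphisms. As primitives we take $x$ on $V_l$, and on $X'\times\Tm$ those pulled back from $X$. They satisfy (a) and (b).

It remains to see that $Z$ is Hausdorff and proper over $\Tm$. Let $\rho$ equal $|x|$ on each $V_l$ and $3\delta$ elsewhere. This function is continuous, because $x_l:U_l\to\Delta$ is proper. Points with different values of $\rho$ are separated by $\rho$. Points with equal values lie together in one of the open Hausdorff subspaces $\{\rho<3\delta\}=\bigsqcup V_l$ and $\{\rho>\delta\}=X'\times\Tm$. Lastly, $\{\rho\leq2\delta\}$ and $\{\rho\geq2\delta\}$ are both proper over $\Tm$.
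\end{proof}

By Lemma~\ref{patch} the germs at the $q_l$ determine \eqref{eq:family} up to isomorphism as a local $x$-deformation. It is thus the family of \cite[Definition~3.6]{CS22}, except that we do not require $f_l$ and $g_l$ to be polynomials in $y$.

\section{Lifting the complementary function}\label{sec:lifting}

In this section we solve the local equation. We fix $l$ and drop it from the notation, so that $G=f+t\cdot g$ with $t\in\C^r$, and we put $A=\C\{x,y\}/\langle f\rangle$. Let $R\to B$ be a flat morphism of analytic algebras with $B/\m B=A$, where $\m=\m_R$. Fix elements $x,y\in B$ which lift $x,y\in A$. Written without arguments, $g$ and $f_y$ stand for $g(x,y)$ and $f_y(x,y)$. We seek $\phi=(\phi^1,\ldots,\phi^r)$ and $v$ with
\begin{equation}\label{eq:main}
G(x,v,\phi)=0\ \text{ in }B,\qquad \phi^1,\ldots,\phi^r\in\m,\qquad v\in y+\m B.
\end{equation}

\begin{lemma}\label{existence}
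Equation \eqref{eq:main} has a solution.
\end{lemma}

\begin{proof}
\emph{Step 1: a solution modulo $G_y^2$.} Adjoin two $r$-tuples of variables $t$ and $a$, and set
\[
P=R\{t,a\},\qquad C=B\{t,a\},\qquad w=y+a\cdot g,\qquad D=G_y(x,w,t).
\]
Modulo $\m_P$ the algebra $C/DC$ becomes $A/f_yA$, which is spanned by $g$. So (W) gives $C=P^r\cdot g+DC$. Inserting this equality into itself, we obtain
\begin{equation}\label{eq:decomposition}
C=P^r\cdot g+D\,(P^r\cdot g)+D^2C.
\end{equation}
Let $J$ be the ideal $\m P+\langle t,a\rangle^2$ of $P$. Since $f(x,y)\in\m B$ and $D\equiv f_y$ modulo $\langle t,a\rangle$, Taylor's formula gives
\[
G(x,w,t)-t\cdot g-D\,(a\cdot g)\in JC.
\]
Multiplying \eqref{eq:decomposition} by $J$, we may therefore write
\begin{equation}\label{eq:division}
G(x,w,t)=(t+\alpha)\cdot g+D\,(a+\beta)\cdot g+D^2e,
\end{equation}
where $\alpha$ and $\beta$ have entries in $J$, and $e\in JC$. By (I) the $2r$ equations
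\[
t+\alpha=0,\qquad a+\beta=0
\]
have a solution $(t,a)=(\phi,a_0)$ with entries in $\m$. Substituting it defines a morphism $C\to B$ which sends $JC$ into $\m B$. We keep the names $w,D,e$ for the images in $B$. Then \eqref{eq:division} becomes
\[
G(x,w,\phi)=D^2e,\qquad\text{with}\quad D=G_y(x,w,\phi),\quad w\in y+\m B,\quad e\in\m B.
\]

\emph{Step 2: Newton's lemma.} Expand $G(x,w+h,\phi)=D^2e+Dh+h^2Q(h)$ with $Q\in B\{h\}$. Putting $h=Dz$ yields
\[
G(x,w+Dz,\phi)=D^2\big(e+z+z^2Q(Dz)\big).
\]
By (I), now over $B$, the bracket vanishes for some $z\in\m_B$. This $z$ equals $-e/(1+zQ(Dz))$ and so lies in $\m B$. Hence $\phi$ and $v=w+Dz$ solve \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{uniqueness}
Equation \eqref{eq:main} has at most one solution.
\end{lemma}

\begin{proof}
The function $f_y$ has an isolated zero on the reduced curve $f=0$, so it is not a zero divisor in $A$. As the entries of $g$ are linearly independent in $A/f_yA$, the linear map
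\[
\lambda:\C^r\oplus A\to A,\qquad(c,b)\mapsto c\cdot g+f_yb
\]
is injective. Let $(\phi,v)$ and $(\phi+c,v+b)$ be two solutions. Suppose that $c$ has entries in $\m^n$ and that $b\in\m^nB$, as is the case for $n=1$. By Taylor's formula,
\[
0=G(x,v+b,\phi+c)-G(x,v,\phi)\equiv c\cdot g+f_yb\pmod{\m^{n+1}B}.
\]
By (F) this says that the class of $(c,b)$ in $(\m^n/\m^{n+1})\otimes_\C(\C^r\oplus A)$ is annihilated by the injective map $\id\otimes\lambda$. So $c$ has entries in $\m^{n+1}$ and $b\in\m^{n+1}B$. Induction and Krull's Intersection Theorem give $c=0$ and $b=0$.
\end{proof}

\section{Universality of the deformation}\label{sec:universal}

We can now prove the theorem of Carberry and Schmidt.

\begin{theorem}\label{main}
Let $(X,dx)$ be a locally planar pair, let $g_1,\ldots,g_L$ represent bases of the spaces \eqref{eq:quotient}, and let $Z\to\Tm$ be the resulting $x$-deformation \eqref{eq:family}. Then every local $x$-deformation $(X,dx)\hookrightarrow(Y,dx_Y)\twoheadrightarrow\Sm_0$ has exactly one morphism $(\phi,\psi)$ to
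\[
(X,dx)\hookrightarrow(Z,dx_Z)\twoheadrightarrow\Tm_0.
\]
This morphism induces an isomorphism $Y\simeq\phi^*Z$, and $\phi$ is the only holomorphic map $\Sm_0\to\Tm_0$ for which such an isomorphism exists.
\end{theorem}

\begin{proof}
Put $R=\Oh_{\Sm,0}$. A holomorphic map $\phi:\Sm_0\to\Tm_0$ is the same as a tuple $(\phi_1,\ldots,\phi_L)$ in which $\phi_l$ consists of $r_l$ elements of $\m_R$. A lift of $\phi$ at $q_l$ is a map from $Y_{q_l}$ into $\{G_l=0\}\subset\C^2\times\Tm$ of the form $(x_{Y,q_l},v_l,\phi\circ\pi)$, where $v_l$ restricts to $y_l$ on $X$. In other words, it is an extension $v_l\in\Oh_{Y,q_l}$ of $y_l$ with
\[
G_l(x_{Y,q_l},v_l,\phi_l)=0.
\]
This is equation \eqref{eq:main} for $B=\Oh_{Y,q_l}$, $x=x_{Y,q_l}$ and any extension $y$ of $y_l$. By Lemmas~\ref{existence} and~\ref{uniqueness} it has exactly one solution $(\phi_l,v_l)$ for each $l$. By Lemma~\ref{patch} there is then exactly one morphism $(\phi,\psi)$, and it induces an isomorphism $Y\simeq\phi^*Z$. Finally, composing an isomorphism $Y\simeq\tilde\phi^*Z$ with the projection to $Z$ gives a morphism $(\tilde\phi,\tilde\psi)$, so $\tilde\phi=\phi$.
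\end{proof}

\begin{remark}
The wording of \cite[Theorem~5.1]{CS22} differs from ours in two places, without changing the content.

First, $g_1,\ldots,g_L$ is there called a basis of the infinitesimal $x$-deformations. Theorem~\ref{main} with $R=\C[\varepsilon]/\langle\varepsilon^2\rangle$ recovers this interpretation: each isomorphism class over this base is given by the equations $f_l+\varepsilon\,c_l\cdot g_l=0$ for exactly one choice of the $c_l\in\C^{r_l}$.

Second, $\phi$ is there defined on a representative $\Sm$ of $\Sm_0$. It is unique in that sense too, because $0$ has arbitrarily small neighbourhoods on which holomorphic functions are determined by their germs at $0$. To find them, filter $\Oh_\Sm$ near $0$ by finitely many ideals with successive quotients $\Oh_{E_i}$, where the subspaces $E_i$ are reduced and irreducible at $0$. Delete from $\Sm$ the irreducible components of the $E_i$ which miss $0$, and apply the identity theorem to each quotient in turn.
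\end{remark}

The two steps of Lemma~\ref{existence} can already be seen at a simple zero of $dx$.

\begin{example}
Take $f=y^2-x$, $g=1$ and $R=\C\{s\}$, so that $w=y+a$ and $D=2w$. For the deformation $x=y^2+2sy$, equation \eqref{eq:division} reads
\[
G(x,w,t)=(t+2as-a^2)+D\,(a-s).
\]
Step~1 gives $a_0=s$ and $\phi=-s^2$. It completes the square, and no correction is needed. For the deformation $x=y^2+sy^3$, Step~1 gives $a_0=\phi=0$ and $e=-sy/4$. Step~2 then solves $e+z+z^2=0$ and produces $v=y\sqrt{1+sy}$.
\end{example}

\end{document}
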